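\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\title{\normalsize\textbf{POLYNOMIAL SHARPNESS OF THE BALLISTIC TRANSITION FOR THE RANDOM WALK ON THE EXCLUSION PROCESS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a random walk on $\Z$ whose drift depends on whether its site is occupied in a symmetric simple exclusion process of density $\rho$. Conchon-Kerjan, Kious and Rodriguez proved that its speed $v(\rho)$ is strictly increasing. We show that $v(\rho+\eps)-v(\rho)$ is at least of order $\eps^3$, up to a logarithmic factor. This holds for every exclusion rate and every pair of drifts, and uniformly across the critical density $\rho_c$. Away from $\rho_c$ the increase is at least linear. We deduce that the escape probability, and the length beyond which subcritical decay sets in, are controlled by powers of $|\rho-\rho_c|$. The proof rests on two differential inequalities. The first places the exclusion process, in an approximate stochastic order, between two exponentially mixing environments. The second bounds the derivative in $\rho$ of the mean displacement from below, by carrying one discrepancy around a torus so as to translate the whole environment.
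\end{abstract}

\section{Introduction}

A particle advected by a conservative medium may keep meeting the same density fluctuations, and these can trap it. In a frozen one-dimensional medium, trapping can keep the speed at zero over a whole interval of parameters. When the medium diffuses the traps eventually dissolve, and one would like to know how strongly they still suppress the response of the particle to a small bias.

The standard model for this question is the random walk on the symmetric simple exclusion process (SEP). It is non-reversible, its environment mixes slowly, and no explicit invariant measure is available from the point of view of the walk. It was shown in \cite{CKR} that the response never vanishes: raising the density strictly raises the speed. The purpose of this article is to prove that the response is at least \emph{polynomial}, with no perturbative assumption.

\subsection{Main results}

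Fix $\nu>0$ and $0<p_\circ<p_\bullet<1$. Let $\eta$ be the rate-$\nu$ SEP on $\Z$, started from the product Bernoulli measure $\mu_\rho$. The walk starts at $X_0=0$. At each integer time $n$ it steps to the right with probability $p_\bullet$ if $\eta_n(X_n)=1$ and $p_\circ$ if $\eta_n(X_n)=0$, and otherwise it steps to the left. We write $\P^\rho$ for the annealed law. With $H_k$ the hitting time of $k$, put
\[
\theta_n(\rho)=\P^\rho(H_n<H_{-1}),\qquad \theta(\rho)=\lim_n\theta_n(\rho),\qquad \rho_c=\sup\{\rho:\theta(\rho)=0\},
\]
where $\sup\emptyset=0$.

We use two known facts. By Hil\'ario, Kious and Teixeira \cite[Theorem 2.1]{HKT}, there is a non-decreasing function $v$ on $(0,1)$ such that
\begin{equation}\label{e:LLN}
X_n/n\to v(\rho)\quad\P^\rho\text{-a.s.}
\end{equation}
for all $\rho$ other than $\rho_-=\sup\{v<0\}$ and $\rho_+=\inf\{v>0\}$. By Conchon-Kerjan, Kious and Rodriguez \cite[Theorem 1.2]{CKR}, $v$ is strictly increasing and $\rho_-=\rho_+=\rho_c$. Our main result quantifies the latter theorem.

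\begin{The}\label{T:speed}
For every $\delta\in(0,\frac12)$ there is $c=c(\delta,\nu,p_\circ,p_\bullet)>0$ such that, whenever $\delta\le\rho<\rho+\eps\le1-\delta$,
\begin{equation}\label{e:cubic}
v(\rho+\eps)-v(\rho)\ge \frac{c\,\eps^3}{\log^7(2/\eps)}.
\end{equation}
If in addition $[\rho,\rho+\eps]$ is at distance at least $\delta$ from $\rho_c$, then
\begin{equation}\label{e:linear}
v(\rho+\eps)-v(\rho)\ge c\,\eps .
\end{equation}
\end{The}

In particular, if $\rho_c\in(0,1)$ then $|v(\rho)|\ge|\rho-\rho_c|^{3+o(1)}$ as $\rho\to\rho_c$. The proof of \eqref{e:cubic} does not rely on the results of \cite{CKR}, so it also gives a new proof of strict monotonicity.

Theorem 1.1 of \cite{CKR} states that $\theta_n(\rho)\le c_1\exp(-(\log n)^{3/2})$ below $\rho_c$ and $\theta_n(\rho)\ge c_2$ above $\rho_c$. It gives no information on how $c_1$ and $c_2$ depend on $\rho$. We obtain polynomial control on both sides.

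\begin{The}\label{T:near}
Suppose that $\rho_c\in(0,1)$. For all sufficiently small $\eps>0$,
\begin{enumerate}
\item[(i)] $\theta_n(\rho_c-\eps)\le\exp(-n^{1/300})$ for all $n\ge\eps^{-50}$;
\item[(ii)] $\theta(\rho_c+\eps)\ge\eps^{101}$.
\end{enumerate}
\end{The}

The exponents in Theorem~\ref{T:near} have not been optimized.

\subsection{Discussion}

\subsubsection{Related works}
Limit theorems for this model were first obtained under a strong drift assumption \cite{ASV} and for very fast or very slow exclusion \cite{HS}. The general law of large numbers is due to \cite{HKT}. The methods of \cite{CKR} were recently extended to environments with a drift in \cite{CP}.

The proof of strict monotonicity in \cite{CKR} gains speed on a time scale $L$ for which $\log L$ must exceed a power of $1/\eps$. The increment it provides is therefore smaller than any power of $\eps$. We know of no earlier polynomial bound for general $\nu,p_\circ,p_\bullet$.

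Sprinkled couplings for the SEP appear in \cite{BT,CKR}. They produce an ordering of two environments after a waiting time, during which the walk is not controlled. Our comparison result, Proposition~\ref{P:comp}, has no waiting time and applies to every increasing function of the environment, so it may be useful elsewhere. It is proved by comparing two partial derivatives, a method of Aizenman and Grimmett \cite{AG}; see \cite{DGRS} for its use with long-range correlations.

\subsubsection{Open questions}
We do not reach the exponent expected at $\rho_c$. Huveneers \cite{Hu} predicts, from heuristics and simulations, that a passive particle in a one-dimensional diffusive medium responds quadratically to a small force. This suggests that $|v(\rho)|=|\rho-\rho_c|^{2+o(1)}$, in which case \eqref{e:linear} cannot extend to $\rho_c$. The lower bound with exponent $2$ would follow if $\lambda^{1/2}$ could be replaced by $\lambda^{1/4}$ in Proposition~\ref{P:diff}. We have not been able to prove this. It seems to require cancellations between the local moves of Lemma~\ref{L:upper}, whose effects we add in absolute value.

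\subsection{Overview of the proof}

We add noise to the SEP by resampling each site with probability $\lambda$ at each integer time.

\medskip\noindent\textbf{First part: noise against density.}
By Russo's formula, the derivatives in $\rho$ and in $\lambda$ of an increasing observable are sums of the same non-negative influences, with different weights. The weights involve the law of the ancestral line of a site, conditionally on the entire history of occupation variables. Controlling this law shows that noise $\lambda$ can be compensated by a change in density of about $\lambda^{1/4}$.

\medskip\noindent\textbf{Second part: the derivative in $\rho$.}
Given the configuration at an intermediate time, plot the expected endpoint of the walk against the expected endpoint of a backward dual walk, as their common starting point varies. The result is a staircase. If it has long steps, then translating the environment displaces it by a definite area. On a torus, this translation can be carried out by moving one site around the circle. We let this site be empty for the past and occupied for the future. Each elementary move then affects only the past or only the future, and the area it sweeps is bounded by the same influences as before. Since a discrepancy lives for a time $1/\lambda$, the total cost is about $\lambda^{-1/2}$ times the derivative of the speed. This derivative is therefore at least about $\lambda^{1/2}$. If the staircase has no long steps, a direct computation gives the bound. Taking $\lambda\approx\eps^4$ yields the gain $\eps\lambda^{1/2}\approx\eps^3$. This use of translation covariance and discreteness is loosely analogous to the argument of \cite{AGL}.

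\subsection{Organization of the paper}
Section~\ref{S:setup} contains the constructions. In Section~\ref{S:main} we state two key propositions and deduce \eqref{e:cubic} and Theorem~\ref{T:near}. The propositions are proved in Sections~\ref{S:comp} and~\ref{S:diff}, using an estimate on the exclusion process that is established in Section~\ref{S:kernel}. Section~\ref{S:linear} proves \eqref{e:linear}.

\section{Setup and useful facts}\label{S:setup}

\subsection{Notation}
Fix $\delta\in(0,\frac12)$. All densities lie in $[\delta,1-\delta]$. Constants $c,C\in(0,\infty)$ depend only on $\delta,\nu,p_\circ,p_\bullet$ and may change from line to line. The configuration $\zeta^y$ is $\zeta$ with its value at $y$ flipped.

Given a time horizon $T$, we put $N=2T^2$ and $\T=\Z/N\Z$. For integers $T,\ell$, we call $(T,\ell,\lambda)$ \emph{admissible} if
\[
T\ge C_1,\qquad C_1\log T\le\ell\le T,\qquad 0<\lambda\le\ell^{-8}.
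\]
The constant $C_1$ is chosen last. It is so large that each of the finitely many error terms of the form $CT^Ce^{-c\ell}$ below is at most $e^{-c\ell/2}\le 1/T$.

\subsection{The exclusion process with noise}\label{S:env}
The following construction applies on $\Z$ and on $\T$. Each edge carries a Poisson clock of rate $\nu$, and each ring comes with a fair coin. On heads, the contents of the two endpoints are exchanged. Let $\sigma_k(y)$ be the position at time $k$ of the content of $y$ at time $k-1$.

Let the \emph{marks} $R_k(y)$, $k\ge1$, be Bernoulli$(\lambda)$, and let $B_k(y)$, $k\ge0$, be Bernoulli$(\rho)$. All these variables are independent. Put $R_0\equiv1$, $\eta_0=B_0$ and, for $k\ge1$,
\[
\tilde\eta_k=\eta_{k-1}\circ\sigma_k^{-1},\qquad
\eta_k=R_kB_k+(1-R_k)\tilde\eta_k .
\]
For $\lambda=0$ this is the SEP at integer times. The stirring kernel and the resampling kernel commute and are self-adjoint in $L^2(\mu_\rho)$. Hence $(\eta_k)$ is a stationary reversible Markov chain. Its law is invariant under translations and reflections.

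We write $(y,k)\to(x,n)$ if $k\le n$ and the content of $y$ at time $k$ is carried to $x$ at time $n$ without meeting a mark at times $k+1,\dots,n$. The set of such $(x,n)$ is the \emph{thread} of $(y,k)$. The field $\eta$ is constant on it.

Given the clocks, coins and marks, the maximal threads carry independent Bernoulli$(\rho)$ values. The process on $[0,n]$ can therefore also be generated backwards from $\eta_n\sim\mu_\rho$, by
\begin{equation}\label{e:back}
\tilde\eta_k=R_kB'_k+(1-R_k)\eta_k,\qquad \eta_{k-1}=\tilde\eta_k\circ\sigma_k .
\end{equation}
Here $\eta_n$, the Bernoulli$(\rho)$ variables $B'_k(y)$, the clocks, the coins and the marks are independent.

\subsection{The walk and its dual}
An environment on $\T$ is extended periodically, so that walks always live on $\Z$. Let $U=(U_{x,n})_{x\in\Z,n\ge0}$ be independent uniform variables on $[0,1]$. Set $A_{x,n}=1$ if $U_{x,n}\le p_\circ+(p_\bullet-p_\circ)\eta_n(x)$, and $A_{x,n}=-1$ otherwise. The walk $X^{x,k}$ and the dual walk $\hat X^{x,k}$ are both at $x$ at time $k$. They run forwards and backwards in time respectively, according to
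\[
X_{n+1}=X_n+A_{X_n,n},\qquad \hat X_n=\hat X_{n+1}-A_{\hat X_{n+1},n}.
\]
We put $X=X^{0,0}$. The joint law is $\P^{\rho,\lambda}$ on $\Z$ and $\P^{\rho,\lambda}_\T$ on $\T$, so that $\P^\rho=\P^{\rho,0}$. Walks of the same parity cannot cross without meeting. In particular, $X_n$ is non-decreasing in $\eta$ for fixed $U$.

The dual walks are the usual ones for coalescing paths, see e.g.\ \cite{TW}. If $k\le n$ and $y-x+n-k$ is odd, then $X^{x,k}_n<y$ if and only if $x<\hat X^{y,n}_k$. This is immediate for $n=k+1$ and follows in general by induction. Consequently
\begin{equation}\label{e:dual}
\begin{split}
X_n^{x+1,k}-X_n^{x-1,k}&=2\,\#\{y:\hat X^{y,n}_k=x\},\\
\hat X_k^{y+1,n}-\hat X_k^{y-1,n}&=2\,\#\{x:X^{x,k}_n=y\}.
\end{split}
\end{equation}
The model is also self-dual. On the times $0\le j<T$, the fields $\check\eta_j(x)=\eta_{T-1-j}(-x)$ and $\check U_{x,j}=U_{-x,T-1-j}$ have the law of $(\eta,U)$. The walks they define satisfy
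\begin{equation}\label{e:selfdual}
\check X_j^{-x,T-k}=-\hat X^{x,k}_{T-j}.
\end{equation}

Finally, the environment on $[-T,T]\times[0,T]$ is found by tracing back at most $CT^2$ random walks of rate $\nu$. Each needs about $T^2$ jumps to distinguish $\T$ from $\Z$. Hence, for $T\ge C$,
\begin{equation}\label{e:torus}
\text{the laws of $X_T$ under $\P^{\rho,\lambda}$ and $\P^{\rho,\lambda}_\T$ are within $e^{-T}$ in total variation.}
\end{equation}

\section{Key propositions and proofs of the main results}\label{S:main}

\subsection{Key propositions}
The two parts of the overview take the following form.

\begin{Prop}[Noise against density]\label{P:comp}
Let $(T,\ell,\lambda)$ be admissible, let $\gamma=8\ell^2\lambda^{1/4}$, and assume $[\rho-\gamma,\rho+\gamma]\subset[\delta,1-\delta]$. If $F=F(\eta_0,\dots,\eta_{T-1},U)\in[0,1]$ is non-decreasing in $\eta$, then
\[
\E_\T^{\rho-\gamma,\lambda}[F]-e^{-c\ell}\le\E_\T^{\rho,0}[F]\le\E_\T^{\rho+\gamma,\lambda}[F]+e^{-c\ell}.
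\]
\end{Prop}

\begin{Prop}[Lower bound on the derivative]\label{P:diff}
If $(T,\ell,\lambda)$ is admissible and $\rho\in[\delta,1-\delta]$, then
\[
\partial_\rho\,\E_\T^{\rho,\lambda}[X_T/T]\ge c\,\ell^{-3}\lambda^{1/2}.
\]
\end{Prop}

By \eqref{e:torus}, Proposition~\ref{P:comp} also holds on $\Z$ when $F$ is a non-decreasing function of $X_T$.

\subsection{Finite-time approximation}
Let $v_L(\rho)=\E^\rho[X_L/L]$, which is non-decreasing in $\rho$. The next lemma is a variant, with polynomial errors, of the finite-range approximation in \cite[Section 4]{CKR}; see also \cite{CP}. It follows quickly from Proposition~\ref{P:comp}.

\begin{Lem}\label{L:finite}
Let $L\ge C$, $L^2\le T\le4L^2$ and $\rho\in[2\delta,1-2\delta]$. With $\P^\rho$-probability at least $1-\exp(-cL^{1/100})$,
\begin{equation}\label{e:conc}
v_L(\rho-2L^{-1/10})-L^{-1/4}\le X_T/T\le v_L(\rho+2L^{-1/10})+L^{-1/4}.
\end{equation}
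Moreover, for $\rho\in[3\delta,1-3\delta]$,
\begin{equation}\label{e:approx}
v_L(\rho-4L^{-1/10})-3L^{-1/4}\le v(\rho)\le v_L(\rho+4L^{-1/10})+3L^{-1/4}.
\end{equation}
\end{Lem}

\begin{proof}
We prove the upper bounds; the lower bounds are symmetric. Take $\ell=\lceil L^{1/100}\rceil$, $\lambda=L^{-1/2}$ and $h=\lceil\ell/\lambda\rceil$. Both $(L,\ell,\lambda)$ and $(T,\ell,\lambda)$ are admissible, and $\gamma=8\ell^2\lambda^{1/4}\le L^{-1/10}$.

Work under $\P^{\rho+\gamma,\lambda}$. For $0\le j<\lfloor T/L\rfloor$, form an auxiliary environment by replacing $\eta_{jL}$ with an independent sample of $\mu_{\rho+\gamma}$ and keeping all later randomness. Run a walk in it from $(X_{jL}+2h,jL)$ with the same $U$, and let $\xi_j$ be its displacement after $L$ steps. By translation invariance, the $\xi_j$ are independent copies of $X_L$.

Outside an event of probability $CT^2e^{-\ell}$, every $(x,n)$ with $|x|\le T$ and $h\le n\le T$ meets a mark at one of the times $n-h+1,\dots,n$ when traced back. In that case the true and auxiliary environments agree along $X$ from time $jL+h$ on. At that time the auxiliary walk is not to the left of $X$, so
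\[
X_{(j+1)L}\le X_{jL}+2h+\xi_j .
\]
By Hoeffding's inequality, $X_T/T\le\E^{\rho+\gamma,\lambda}[X_L/L]+2L^{-1/3}$ with probability at least $1-e^{-c\ell}$. Proposition~\ref{P:comp} at horizon $T$ transfers this statement to $\P^\rho$. At horizon $L$ it gives $\E^{\rho+\gamma,\lambda}[X_L/L]\le v_L(\rho+2\gamma)+Ce^{-c\ell}$. This proves \eqref{e:conc}.

Taking expectations gives $v_{L^2}(\rho)\le v_L(\rho+2L^{-1/10})+2L^{-1/4}$. Iterate along $L,L^2,L^4,\dots$, at a density $\rho'\in(\rho,\rho+L^{-1/10})$ where \eqref{e:LLN} holds. We get $v(\rho)\le v(\rho')\le v_L(\rho'+3L^{-1/10})+3L^{-1/4}$.
\end{proof}

\subsection{Proofs of \eqref{e:cubic} and Theorem~\ref{T:near}}

\begin{proof}[Proof of \eqref{e:cubic}]
We use the preceding results with $\delta/3$ in place of $\delta$. By monotonicity we may assume that $\eps$ is small. Let $T=\lceil\eps^{-20}\rceil$ and $\ell=\lceil C_1\log T\rceil$, and define $\lambda$ by $8\ell^2\lambda^{1/4}=\eps/8$. This triple is admissible. Applying \eqref{e:approx}, Proposition~\ref{P:comp} and Proposition~\ref{P:diff} in turn,
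\begin{align*}
v(\rho+\eps)-v(\rho)&\ge v_T(\rho+\tfrac78\eps)-v_T(\rho+\tfrac18\eps)-6\eps^5\\
&\ge\E_\T^{\rho+3\eps/4,\lambda}[X_T/T]-\E_\T^{\rho+\eps/4,\lambda}[X_T/T]-7\eps^5\\
&\ge c\,\eps\,\ell^{-3}\lambda^{1/2}-7\eps^5 .
\end{align*}
Since $\lambda^{1/2}=(\eps/64)^2\ell^{-4}$ and $\ell\le C\log(2/\eps)$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:near}]
Choose $\delta$ so that $\rho_c\in[4\delta,1-4\delta]$. By \eqref{e:cubic}, for small $\eps$ we have $v(\rho_c-\eps/2)\le-\eps^4$ and $v(\rho_c+\eps/2)\ge\eps^4$. For $n\ge n_0=\lceil\eps^{-50}\rceil$, put $L=\lfloor\sqrt n\rfloor$. Then $6L^{-1/10}\le\eps/2$ and $4L^{-1/4}<\eps^4$. Combining \eqref{e:conc} and \eqref{e:approx} gives
\[
\P^{\rho_c-\eps}(X_n\ge0)\le e^{-n^{1/300}},\qquad\P^{\rho_c+\eps}(X_n\le0)\le e^{-n^{1/300}}.
\]
The first bound implies (i), because $\{H_n<H_{-1}\}\subset\{X_n\ge0\}$.

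By the second bound and \eqref{e:LLN}, with $\P^{\rho_c+\eps}$-probability at least $\frac12$ the walk is positive from time $n_0$ on and tends to $+\infty$. It then attains its minimum at some $(x,k)$ with $-n_0<x\le0\le k<n_0$. The walk $X^{x,k}$ never visits $x-1$ and is unbounded above. For fixed $(x,k)$, this has probability $\theta(\rho_c+\eps)$ by stationarity. Hence $n_0^2\,\theta(\rho_c+\eps)\ge\frac12$, which gives (ii).
\end{proof}

\section{Comparison with the noisy environment}\label{S:comp}

In Sections~\ref{S:comp}--\ref{S:kernel} the triple $(T,\ell,\lambda)$ is admissible, $\P=\P^{\rho,\lambda}_\T$, and environment times range over $0,\dots,T-1$.

\subsection{The conditional kernel}
Let $\cG$ be generated by $U$ and all the $\eta_k$ and $\tilde\eta_k$. Prescribing these configurations imposes a separate constraint on each of the independent triples $(\sigma_k,R_k,B_k)$. Therefore
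\begin{equation}\label{e:indep}
\text{given $\cG$, the pairs $(\sigma_k,R_k)$, $k\ge1$, are independent.}
\end{equation}
Define
\[
q^{x,n}_k(y)=\P\big((y,k)\to(x,n)\,\big|\,\cG\big),
\]
so that $\sum_yq_k^{x,n}(y)\le1$. Put $w_0=1$ and $w_k=\lambda$ for $k\ge1$. The following estimate is proved in Section~\ref{S:kernel}.

\begin{Prop}\label{P:kernel}
With probability at least $1-e^{-c\ell}$, for all $x\in\T$ and $n<T$,
\begin{align}
\sum_{k\le n}w_k\sum_yq_k^{x,n}(y)&\le1+\ell^2\lambda^{1/4},\label{e:K1}\\
\sum_{k\le n}\ \sum_{y:\,\eta_k(y)=\eta_k(y+1)}\big|q_k^{x,n}(y)-q_k^{x,n}(y+1)\big|&\le\ell^3\lambda^{-1/2}.\label{e:K2}
\end{align}
\end{Prop}

\subsection{Influences}\label{S:infl}
Let $F(\eta,U)$ be bounded and non-decreasing in $\eta$. Let $\eta^{[x,n]}$ be the space-time field $\eta$ flipped along the thread of $(x,n)$. Let $\eta^{(x,n)}$ be the field flipped along this thread except at $(x,n)$ itself. Define
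\[
D_{x,n}=|F(\eta^{[x,n]},U)-F(\eta,U)|,\qquad\Gamma_{x,n}=|F(\eta^{[x,n]},U)-F(\eta^{(x,n)},U)|.
\]
Flip a thread one point at a time, starting from its end. All the resulting changes of $F$ have the same sign, so
\begin{equation}\label{e:telescope}
D_{y,k}=\sum_{x,n}\1\{(y,k)\to(x,n)\}\,\Gamma_{x,n}.
\end{equation}
The variable $\Gamma_{x,n}$ is a function of $\eta$, $U$ and $(\sigma_j,R_j)_{j>n}$. By \eqref{e:indep},
\begin{equation}\label{e:factor}
\E\big[\1\{(y,k)\to(x,n)\}\Gamma_{x,n}\,\big|\,\cG\big]=\E\big[q^{x,n}_k(y)\,\Gamma_{x,n}\,\big|\,\cG\big].
\end{equation}

Now $D_{y,k}$ is the difference between the values of $F$ with the thread set to $1$ and set to $0$. It does not depend on $R_k(y)$ or $B_k(y)$. Russo's formula therefore gives
\begin{equation}\label{e:I}
I:=\partial_\rho\E[F]=\sum_{y,k}w_k\E[D_{y,k}]=\sum_{y,k}\E[R_k(y)D_{y,k}]=\sum_{x,n}\E[\Gamma_{x,n}].
\end{equation}
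The last equality follows from \eqref{e:telescope}, since each $(x,n)$ lies on the thread of exactly one marked point. Write $\rho_1=\rho$ and $\rho_0=1-\rho$. Inserting the independent factor $\1\{B_k(y)=i\}$ in the same computation gives
\begin{equation}\label{e:Ii}
\sum_{x,n}\E\big[\1\{\eta_n(x)=i\}\Gamma_{x,n}\big]=\rho_iI,\qquad i=0,1.
\end{equation}

\subsection{Proof of Proposition~\ref{P:comp}}
Let $f(\rho,\lambda)=\E[F]$, which is a polynomial. Put
\[
I_i=\sum_{y,k}w_k\E\big[\1\{\eta_k(y)=i\}D_{y,k}\big],
\]
so that $I_0+I_1=I$. Russo's formula for the marks reads
\[
\partial_\lambda f=\sum_{y,\,k\ge1}\E\big[(\rho-\tilde\eta_k(y))D_{y,k}\big]=\frac1{1-\lambda}\sum_{y,\,k\ge1}\E\big[(\rho-\eta_k(y))D_{y,k}\big].
\]
Also $\E[(\rho-\eta_0(y))D_{y,0}]=0$. Hence
\begin{equation}\label{e:twosides}
\lambda(1-\lambda)\partial_\lambda f=\rho_1I-I_1=I_0-\rho_0I .
\end{equation}
By \eqref{e:telescope} and \eqref{e:factor}, followed by \eqref{e:K1} and \eqref{e:Ii},
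\[
I_i=\sum_{x,n}\E\Big[\1\{\eta_n(x)=i\}\Gamma_{x,n}\sum_{k\le n}w_k\sum_yq_k^{x,n}(y)\Big]\le(1+\ell^2\lambda^{1/4})\rho_iI+e^{-c\ell}.
\]
The case $i=1$ bounds \eqref{e:twosides} from below, and the case $i=0$ bounds it from above. We also have the trivial bound $|\partial_\lambda f|\le NT$. Thus
\[
|\partial_\lambda f|\le2\ell^2\lambda^{-3/4}\partial_\rho f+\min\{2e^{-c\ell}/\lambda,\,NT\}\le2\ell^2\lambda^{-3/4}\partial_\rho f+e^{-c'\ell}\lambda^{-1/2}.
\]
This remains true with $\lambda$ replaced by any $t\in(0,\lambda]$, since $(T,\ell,t)$ is admissible. The derivative of $t\mapsto f(\rho+8\ell^2t^{1/4},t)$ is therefore at least $-e^{-c'\ell}t^{-1/2}$. Likewise the derivative of $t\mapsto f(\rho-8\ell^2t^{1/4},t)$ is at most $e^{-c'\ell}t^{-1/2}$. Integrating over $(0,\lambda]$ completes the proof. \qed

\section{The derivative of the mean displacement}\label{S:diff}

We apply Section~\ref{S:infl} to $F=X_T$, so that $I=\partial_\rho\E[X_T]$. Inside expectations, $\zeta$ denotes a sample of $\mu_\rho$ on $\T$.

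\subsection{Moving one discrepancy}
For $0\le k<T$ and $x\in\Z$, define
\begin{align*}
\Phi_k(x;\zeta)&=\E[X_T^{x,k}\,|\,\eta_k=\zeta],&\pi_k(x;\zeta)&=\E[\#\{a:X_k^{a,0}=x\}\,|\,\eta_k=\zeta],\\
\hat\Phi_k(x;\zeta)&=\E[\hat X_0^{x,k}\,|\,\eta_k=\zeta],&\hat\pi_k(x;\zeta)&=\E[\#\{b:\hat X_k^{b,T}=x\}\,|\,\eta_k=\zeta].
\end{align*}
The functions $\Phi_k-x$, $\hat\Phi_k-x$, $\pi_k$ and $\hat\pi_k$ are invariant under joint translations of $x$ and $\zeta$. In particular they are $N$-periodic in $x$. Both $\pi_k$ and $\hat\pi_k$ have mean one. By \eqref{e:dual},
\begin{equation}\label{e:increments}
\Phi_k(x+1)-\Phi_k(x-1)=2\hat\pi_k(x),\qquad\hat\Phi_k(x+1)-\hat\Phi_k(x-1)=2\pi_k(x).
\end{equation}

\begin{Lem}\label{L:move}
We have
\begin{align}
\sum_k\sum_{x,y\in\T}\E\Big[\1_{\zeta(y)=\zeta(y+1)}\,\pi_k(x;\zeta)\big|\Phi_k(x;\zeta^y)-\Phi_k(x;\zeta^{y+1})\big|\Big]&\le N(\ell^3\lambda^{-1/2}I+1),\label{e:move}\\
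\sum_k\sum_{x,y\in\T}\E\Big[\pi_k(x;\zeta)\big|\Phi_k(x;\zeta^y)-\Phi_k(x;\zeta)\big|\Big]&\le NTI.\label{e:insert}
\end{align}
The same bounds hold for $(\hat\pi_k,\hat\Phi_k)$.
\end{Lem}

\begin{proof}
For $s\in\{0,1\}$, define $\Phi^s_k$ and $\pi^s_k$ like $\Phi_k$ and $\pi_k$, using $X_T^{x,k+s}$ and $X^{a,0}_{k+s}$, but still conditioning on $\eta_k$. By \eqref{e:selfdual}, the pair $(\hat\pi_k,-\hat\Phi_k)$ is the spatial reflection of $(\pi^1_{T-1-k},\Phi^1_{T-1-k})$. It thus suffices to treat $(\pi_k^s,\Phi_k^s)$ for $s=0,1$.

If $H(x;\zeta)$ is invariant under joint translations, then for each $x$,
\begin{equation}\label{e:palm}
\E[\pi^s_k(x;\zeta)H(x;\zeta)]=\E[H(X_{k+s};\eta_k)].
\end{equation}
Let $\mathcal F\subset\cG$ be generated by $\eta_0,\dots,\eta_k$ and the $U_{z,n}$ with $n<k+s$. Flip the thread of $(y,k)$ at all times $n\ge k+s$. This does not change $X_{k+s}$, and the final position now has conditional mean $\Phi^s_k(X_{k+s};\eta_k^y)$ given $\mathcal F$. Telescoping as in \eqref{e:telescope} and using \eqref{e:factor},
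\[
\Phi^s_k(X_{k+s};\eta_k^y)-\Phi^s_k(X_{k+s};\eta_k)=(1-2\eta_k(y))\sum_{n\ge k+s}\sum_x\E\big[q_k^{x,n}(y)\Gamma_{x,n}\,\big|\,\mathcal F\big].
\]
If $\eta_k(y)=\eta_k(y+1)$, the signs for $y$ and $y+1$ agree. Subtract the two identities and use \eqref{e:palm}. The left side of \eqref{e:move} is then at most
\[
N\sum_{x,n}\E\Big[\Gamma_{x,n}\sum_{k\le n}\ \sum_{y:\,\eta_k(y)=\eta_k(y+1)}\big|q_k^{x,n}(y)-q_k^{x,n}(y+1)\big|\Big].
\]
Now \eqref{e:K2} and \eqref{e:I} give \eqref{e:move}; on the exceptional event, both $\Gamma_{x,n}$ and the inner double sum are at most $2T$. The bound \eqref{e:insert} follows in the same way from $\sum_{k,y}q_k^{x,n}(y)\le T$.
\end{proof}

\subsection{The staircase}
For a ``past'' configuration $\alpha$ and a ``future'' configuration $\beta$, let
\[
S_k(\alpha,\beta)=\bigcup_{x\in2\Z}\big(\hat\Phi_k(x-1;\alpha),\infty\big)\times\big(-\infty,\Phi_k(x;\beta)\big]\subset\R^2 .
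\]
By \eqref{e:increments}, its sections are as follows.
\begin{itemize}
\item For even $x$, the interval $(\hat\Phi_k(x-1;\alpha),\hat\Phi_k(x+1;\alpha)]$ has length $2\pi_k(x;\alpha)$. Above it, the vertical section is $(-\infty,\Phi_k(x;\beta)]$.
\item For odd $x$, the interval $(\Phi_k(x-1;\beta),\Phi_k(x+1;\beta)]$ has length $2\hat\pi_k(x;\beta)$. At heights in it, the horizontal section is $(\hat\Phi_k(x;\alpha),\infty)$.
\end{itemize}
The set $S_k(\alpha,\beta)$ is invariant under translation by $(N,N)$. For two such sets, let $\dist$ be the area of their symmetric difference in $\R^2/(N,N)\Z$. The description of the sections gives
\begin{align}
\dist\big(S_k(\alpha,\beta),S_k(\alpha,\beta')\big)&=\sum_{x\in\T\text{ even}}2\pi_k(x;\alpha)\,\big|\Phi_k(x;\beta)-\Phi_k(x;\beta')\big|,\label{e:future}\\
\dist\big(S_k(\alpha,\beta),S_k(\alpha',\beta)\big)&=\sum_{x\in\T\text{ odd}}2\hat\pi_k(x;\beta)\,\big|\hat\Phi_k(x;\alpha)-\hat\Phi_k(x;\alpha')\big|.\label{e:past}
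\end{align}
Write $\zeta'=\zeta(\cdot+2)$. We bound the quantity
\[
\Delta_k=\E\big[\dist\big(S_k(\zeta,\zeta),S_k(\zeta',\zeta')\big)\big]
\]
from both sides.

\begin{Lem}\label{L:lower}
$\Delta_k\ge N\,\E|\pi_k(0;\zeta)-1|$ and $\Delta_k\ge N\,\E|\hat\pi_k(0;\zeta)-1|$.
\end{Lem}

\begin{proof}
By translation covariance, $S_k(\zeta',\zeta')=S_k(\zeta,\zeta)-(2,2)$. Suppose $a$ and $a+2$ lie in the same interval $(\hat\Phi_k(x-1;\zeta),\hat\Phi_k(x+1;\zeta)]$, with $x$ even. Then the vertical sections of the two sets at $a$ differ by an interval of length $2$. Such points $a$ have measure $(2\pi_k(x;\zeta)-2)_+$. Sum over the $N/2$ even sites and use that $\pi_k$ has mean one. This gives
\[
\Delta_k\ge2N\,\E(\pi_k(0;\zeta)-1)_+=N\,\E|\pi_k(0;\zeta)-1|.
\]
Horizontal sections give the second bound.
\end{proof}

\begin{Lem}\label{L:upper}
$\sum_k\Delta_k\le CN(\ell^3\lambda^{-1/2}I+1)$.
\end{Lem}

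\begin{proof}
Let $M=2(N-1)$ and $\xi_0=\zeta$. For $0\le j<M$, obtain $\xi_{j+1}$ from $\xi_j$ by exchanging the values at $j$ and $j+1$ (mod $N$). Each round of $N-1$ exchanges translates the configuration by one site, so $\xi_M=\zeta'$. Every $\xi_j$ has law $\mu_\rho$.

Let $\alpha_j$ and $\beta_j$ be $\xi_j$ with the value at $j$ set to $0$ and to $1$ respectively. We apply the triangle inequality along
\[
(\zeta,\zeta),\ (\alpha_0,\beta_0),\ (\alpha_1,\beta_1),\ \dots,\ (\alpha_M,\beta_M),\ (\zeta',\zeta').
\]

Suppose $\xi_j(j+1)=0$. Then $\alpha_{j+1}=\alpha_j=:\alpha$, while $\beta_j=\alpha^j$ and $\beta_{j+1}=\alpha^{j+1}$. Restricted to this event, the law of $\alpha$ is
\[
(1-\rho)^{-1}\1\{\alpha(j)=\alpha(j+1)=0\}\,\mu_\rho(d\alpha).
\]
By \eqref{e:future}, the expected cost of the step on this event is at most $2/\delta$ times the part of the left side of \eqref{e:move} with the given $k$ and with $y=j$.

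Suppose instead $\xi_j(j+1)=1$. Then $\beta_{j+1}=\beta_j=:\beta$ equals $1$ at both $j$ and $j+1$, while $\alpha_j=\beta^j$ and $\alpha_{j+1}=\beta^{j+1}$. By \eqref{e:past}, the same bound holds with $(\hat\pi_k,\hat\Phi_k)$.

Each $y\in\T$ occurs at most twice. After summing over $k$, these steps therefore cost at most $CN(\ell^3\lambda^{-1/2}I+1)$.

In the first step, one coordinate stays equal to $\zeta$ and the other becomes $\zeta^0$. The last step is similar, with $\zeta'$ and the site $M$. By translation invariance, all $y$ contribute equally to \eqref{e:insert} and to its dual version. After summing over $k$, these two steps cost at most $CTI\le CNI$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:diff}}
Let $g_k(x;\zeta)=\E[\#\{b:\hat X^{b,T}_{k+1}=x\}\,|\,\eta_k=\zeta]$, which has mean one. The two environments defining $\Gamma_{x,k}$ agree with $\eta$ before time $k$, and they differ from each other only at $(x,k)$. So $\Gamma_{x,k}$ vanishes unless $X_k=x$ (mod $N$) and $U_{X_k,k}\in(p_\circ,p_\bullet]$. In that case it is the gap at time $T$ between the walks started at $(X_k\pm1,k+1)$, in the environment evolved from $\eta_k^x$. By \eqref{e:I}, \eqref{e:dual} and \eqref{e:palm},
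\begin{equation}\label{e:formula}
I=2(p_\bullet-p_\circ)\sum_k\E\big[\pi_k(0;\zeta)\,g_k(0;\zeta^0)\big].
\end{equation}

A dual walk at $(0,k+1)$ moves to $-1$ whenever $U_{0,k}\le p_\circ$. Thus $p_\circ g_k(0;\cdot)\le\hat\pi_k(-1;\cdot)$. Since $(1-\pi_k)_+\le1$, it follows that
\[
\big(1-\pi_k(0;\zeta)\big)g_k(0;\zeta^0)\le p_\circ^{-1}\Big(|\pi_k(0;\zeta)-1|+|\hat\pi_k(-1;\zeta^0)-1|\Big).
\]
The law of $\zeta^0$ has density between $\delta$ and $1/\delta$ with respect to $\mu_\rho$. By Lemma~\ref{L:lower}, the $k$-th expectation in \eqref{e:formula} is therefore at least $\delta-C\Delta_k/N$. Lemma~\ref{L:upper} now gives
\[
I\ge cT-C(\ell^3\lambda^{-1/2}I+1).
\]
For $T\ge C_1$ this implies $I\ge c\,T\ell^{-3}\lambda^{1/2}$. \qed

\section{Estimates on the conditional kernel}\label{S:kernel}

We prove Proposition~\ref{P:kernel}. By a union bound it suffices to treat one point $(x,n)$.

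We reverse time and use the construction \eqref{e:back}. Put $\zeta_j=\eta_{n-j}$ and $\tilde\zeta_j=\tilde\eta_{n-j}$. Let $\cH_j$ be generated by $\zeta_0,\tilde\zeta_0,\dots,\tilde\zeta_{j-1},\zeta_j$. For $0\le i\le j\le n$, define
\[
K_{i,j}(z,y)=\P\big((z,n-j)\to(y,n-i)\,\big|\,\cG\big).
\]
The row and column sums of this matrix are at most one, and $K_{i,j}(z,y)=0$ unless $\zeta_j(z)=\zeta_i(y)$. By \eqref{e:indep} and its proof, $K_{i,j}$ is $\cH_j$-measurable and $K_{i,j'}=K_{j,j'}K_{i,j}$ for $j\le j'$. If $Z$ is a simple random walk of rate $\nu$ on $\T$, then \eqref{e:back} gives
\begin{equation}\label{e:annealed}
\E[K_{i,j}(z,y)\,|\,\cH_i]=(1-\lambda)^{j-i}P_y(Z_{j-i}=z).
\end{equation}

A \emph{flow started at $i$} is a sequence $f_j=K_{i,j}f_i$, $i\le j\le n$, where $f_i\ge0$ is $\cH_i$-measurable and $\zeta_i$ is constant on its support. The $\ell^1$ and $\ell^2$ norms of a flow are non-increasing. The sequence $q_j:=q^{x,n}_{n-j}$ is the flow started at $0$ from $\1_x$.

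\subsection{Dissipation}

\begin{Lem}\label{L:diss}
Let $1\le r\le\ell$ be an integer with $j+r^2\le n$. For every flow started at or before $j$,
\[
\E\big[\|f_{j+r^2}\|_2^2\,\big|\,\cH_j\big]\le\|f_j\|_2^2-\frac cr\sum_{\{y,y'\}}(f_j(y)-f_j(y'))^2 .
\]
The sum is over the pairs at distance at most $r$ with $\zeta_j(y)=\zeta_j(y')$.
\end{Lem}

\begin{proof}
Let $K=K_{j,j+r^2}$ and $Q=K^{\mathsf T}K$. The matrix $Q$ is symmetric and non-negative, with row sums at most one. Hence
\[
\|Kf\|_2^2\le\|f\|_2^2-\tfrac12\sum_{y,y'}Q(y,y')(f(y)-f(y'))^2 .
\]
It remains to show that $\E[Q(y,y')\,|\,\cH_j]\ge c/r$ for the pairs in the statement.

Trace $y$ and $y'$ backwards for a time $r^2$, starting at time $n-j$. Let $E$ be the event that the following three things happen:
\begin{itemize}
\item at some moment the two trajectories are neighbours and the clock between them rings;
\item neither trajectory meets a mark;
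\item both end within distance $Cr$ of $y$.
\end{itemize}
Until the first such ring, their difference is a simple random walk of rate $2\nu$, and the ring plays the role of a jump to $0$. Moreover $(1-\lambda)^{2r^2}\ge\frac12$. So $\P(E\,|\,\cH_j)\ge c$ if $C$ is large.

Reversing the coin of the first such ring is a measure-preserving involution of $E$. It exchanges the endpoints of the two trajectories. It changes no configuration in \eqref{e:back}, because the two trajectories carry the same value. Hence
\[
\kappa(z)=\P\big(E,\ \text{the trajectory from $y$ ends at }z\,\big|\,\cG\big)
\]
is at most $\min\{K(z,y),K(z,y')\}$. By Cauchy--Schwarz,
\[
Q(y,y')\ge\sum_z\kappa(z)^2\ge\frac cr\,\P(E\,|\,\cG)^2 .
\]
Jensen's inequality completes the proof.
\end{proof}

We now apply Nash's method \cite{Na}. Let $\chi_j$ be the indicator that, in each of $\zeta_0,\dots,\zeta_j$, every interval of $\ell$ sites contains both a $0$ and a $1$. Then $\P(\chi_n=0)\le2NT(1-\delta)^\ell$.

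\begin{Lem}\label{L:nash}
For a flow started at $i$ and $0\le t\le n-i$,
\[
\E\big[\chi_{i+t}\|f_{i+t}\|_2^2\,\big|\,\cH_i\big]\le C\ell^{3/2}(t+1)^{-1/2}e^{-\lambda t/2}\|f_i\|_1^2 .
\]
\end{Lem}

\begin{proof}
Assume $\|f_i\|_1=1$, and call the left side $u_t$. It is non-increasing in $t$ and at most one.

Suppose $\chi_j=1$. The sites where $\zeta_j$ takes the value carried by the flow form a cycle of $m\ge N/(2\ell)$ points, with consecutive points at distance at most $\ell$. Let $\mathcal E$ be the sum of the squared increments of $f_j$ around this cycle, and let $s=\|f_j\|_2^2$. The minimum of $f_j$ on the cycle is at most $1/m$. Summing the increments of $f_j^2$ and using Cauchy--Schwarz gives
\[
s^2\le\max f_j^2\le m^{-2}+2\sqrt{s\,\mathcal E}.
\]
So $\mathcal E\ge s^3/8$ whenever $s\ge2/m$, and in all cases $\mathcal E\ge\frac18(s-4\ell/N)_+^3$. Lemma~\ref{L:diss} with $r=\ell$ and Jensen's inequality give
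\[
u_{t+\ell^2}\le u_t-\frac c\ell\,(u_t-4\ell/N)_+^3 .
\]
Thus $(u_t-4\ell/N)_+^{-2}$ increases by at least $c/\ell$ every $\ell^2$ steps. As $t<N$, we obtain $u_t\le C\ell^{3/2}(t+1)^{-1/2}$.

To gain the exponential factor, apply this bound to the flow restarted at $i'=i+\lceil t/2\rceil$. By \eqref{e:annealed}, $\E[\|f_{i'}\|_1^2\,|\,\cH_i]\le\E[\|f_{i'}\|_1\,|\,\cH_i]\le e^{-\lambda t/2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:kernel}}

\textbf{Step 1: a bound in mean.} Let $V_j=\{y:\zeta_j(y)=\zeta_j(y+1)\}$ and
\[
a_j=\chi_j\Big(\|q_j\|_2^2+\sum_{y\in V_j}|q_j(y)-q_j(y+1)|\Big)\in[0,3].
\]
We claim that, for every $i$,
\begin{equation}\label{e:potential}
\E\Big[\sum_{j=i}^na_j\,\Big|\,\cH_i\Big]\le\Lambda:=C\ell^{3/2}\lambda^{-1/2}.
\end{equation}
For the terms $\|q_j\|_2^2$, sum Lemma~\ref{L:nash} over $t$.

For the gradient terms, the triangle inequality reduces the claim to a flow started at $i$ from some $\1_z$. Let $J$ be a power of $2$, and consider the times $j=i+t$ with $J\le t+1<2J$. Sum Lemma~\ref{L:diss} with $r=1$ over $j$; the term $j=n$ is bounded directly by $4\chi_n\|f_n\|_2^2$. Together with Lemma~\ref{L:nash}, this gives
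\[
\E\Big[\sum_{j\ge i+J-1}\chi_j\sum_{y\in V_j}(f_j(y)-f_j(y+1))^2\,\Big|\,\cH_i\Big]\le C\ell^{3/2}J^{-1/2}e^{-\lambda J/2}.
\]
In this time range, at most $C\ell J^{3/2}$ pairs $(j,y)$ have $y$ within distance $\ell\sqrt J$ of $z$. By Cauchy--Schwarz, they contribute at most $C\ell^{5/4}J^{1/2}e^{-\lambda J/4}$ to \eqref{e:potential}. The remaining pairs contribute at most $CJe^{-\ell}$, by \eqref{e:annealed} and the exponential Chebyshev inequality. Summing over the powers of two $J\le T$ proves \eqref{e:potential}.

\medskip\noindent
\textbf{Step 2: proof of \eqref{e:K2}.} We use Khas'minskii's argument. By \eqref{e:potential}, after any stopping time the remaining sum exceeds $2\Lambda$ with conditional probability at most $\frac12$. Since $a_j\le3$,
\[
\P\Big(\sum_ja_j>\ell(2\Lambda+3)\Big)\le2^{-\ell}.
\]
Also $\ell(2\Lambda+3)\le\ell^3\lambda^{-1/2}$. So, with probability at least $1-e^{-c\ell}$, we have both \eqref{e:K2} and
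\begin{equation}\label{e:qv}
\sum_{j\le n}\|q_j\|_2^2\le\ell^3\lambda^{-1/2}.
\end{equation}

\medskip\noindent
\textbf{Step 3: proof of \eqref{e:K1}.} Let $m_j=\|q_j\|_1$. The left side of \eqref{e:K1} equals
\[
m_n+\lambda\sum_{j<n}m_j=1+M_n,\qquad\text{where }M_i=\sum_{j<i}\big(m_{j+1}-(1-\lambda)m_j\big).
\]
Fix $j<n$. By \eqref{e:back}, given $\cH_j$ the variables $Y_y=\1\{\tilde\zeta_j(y)\ne\zeta_j(y)\}$ are independent Bernoulli variables with means $b_y\le\lambda$. Bayes' formula gives
\[
\P(R_{n-j}(y)=0\,|\,\cG)=\frac{(1-\lambda)(1-Y_y)}{1-b_y}.
\]
This is the sum of column $y$ of $K_{j,j+1}$. Hence
\[
m_{j+1}-(1-\lambda)m_j=-\sum_y\frac{1-\lambda}{1-b_y}\,q_j(y)\,(Y_y-b_y).
\]
For $t\ge0$ we have $\E[e^{-t(Y_y-b_y)}\,|\,\cH_j]\le\exp(b_y(e^{-t}-1+t))\le e^{\lambda t^2/2}$. So $\exp\big(tM_i-\frac12\lambda t^2\sum_{j<i}\|q_j\|_2^2\big)$ is a supermartingale. Optimizing over $t$,
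\[
\P\big(M_n>\ell^2\lambda^{1/4}\text{ and \eqref{e:qv} holds}\big)\le\exp\Big(-\frac{\ell^4\lambda^{1/2}}{2\ell^3\lambda^{1/2}}\Big)=e^{-\ell/2}.
\]
Together with Step 2, this proves the proposition. \qed

\section{Linear growth away from the critical density}\label{S:linear}

We prove \eqref{e:linear}, working on $\Z$ with $\lambda=0$. Couple all densities by letting the stirring carry independent uniform labels; a site is occupied at density $\rho$ if its label is at most $\rho$.

Call $n$ \emph{fresh} if every label read by the walk at times $0,\dots,n-1$ is strictly to the left of $X_n$ at time $n$. Let $\varphi_n(\rho)$ be the probability of this event. Such times underlie the renewal structures of \cite{ASV,HS}. Here we only need them to have positive density.

\begin{Lem}\label{L:fresh1}
For $\rho<\rho'$ and $T\ge1$,
\[
\E^{\rho'}[X_T]-\E^\rho[X_T]\ge2(p_\bullet-p_\circ)(\rho'-\rho)\sum_{n<T}\varphi_n(\rho')\,\varphi_{T-1-n}(\rho).
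\]
\end{Lem}

\begin{proof}
Consider the walk that uses density $\rho'$ for its first $n$ steps and density $\rho$ afterwards. By \eqref{e:dual}, replacing $n$ by $n+1$ increases its final position by twice the number of pairs $(x,b)$ such that:
\begin{enumerate}
\item[(a)] at density $\rho'$, $X_n=x$;
\item[(b)] the label at $(x,n)$ lies in $(\rho,\rho']$, and $U_{x,n}\in(p_\circ,p_\bullet]$;
\item[(c)] at density $\rho$, $\hat X_{n+1}^{b,T}=x$.
\end{enumerate}
For a lower bound, add to (a) the condition that $n$ is fresh. Add to (c) the condition that all labels read by the dual walk at times $T-1,\dots,n+1$ are strictly to the right of $x$ at time $n$.

The labels at time $n$ are independent of each other and of the stirring. The strengthened event (a) depends only on the stirring and the variables $U$ before time $n$, and on the labels to the left of $x$ at time $n$. The strengthened event (c) depends only on the stirring and the variables $U$ after time $n$, and on the labels to the right of $x$. So the three events are independent.

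The probabilities of (c) sum over $b$ to $\varphi_{T-1-n}(\rho)$, by \eqref{e:selfdual}, which applies equally to labels. The probabilities of (a) sum over $x$ to $\varphi_n(\rho')$. Summing over $n$ proves the lemma.
\end{proof}

\begin{Lem}\label{L:fresh2}
For each $a>0$ there is $c(a)>0$, not depending on $\rho$, with the following property. If $\liminf X_n/n\ge2a$ holds $\P^\rho$-a.s., then $\liminf_M\frac1M\sum_{n<M}\varphi_n(\rho)\ge c(a)$.
\end{Lem}

\begin{proof}
Let $h_n=\max_{k\le n}(X_k-ak)$, and call $n$ a record if $X_n-an=h_n$. The sequence $h_n$ grows by at most one per step, and only at records. Since $\liminf h_n/n\ge a$, records have lower density at least $a$ almost surely.

Let $Z^k_n$ be the position at time $n$ of the label read at time $k$. Choose $\beta>0$ so that $\kappa=\exp(\nu(\cosh\beta-1)-\beta a)<1$. In the manner of \cite{CQR}, consider the exponential norm
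\[
W_n=\sum_{k\le n}\exp\big(\beta(Z^k_n-an-h_n)\big).
\]
Each label moves as a simple random walk of rate $\nu$, and $h_n$ is non-decreasing. So $\E W_{n+1}\le\kappa\E W_n+1$, and hence $\E W_n\le(1-\kappa)^{-1}$. Fix an integer $r$ with $e^{-\beta r}(1-\kappa)^{-1}\le a/2$.

By Fatou's lemma and Markov's inequality, the probability that $n$ is a record and $W_n<e^{\beta r}$ has lower Ces\`aro limit at least $a/2$. On this event, every label read so far is strictly to the left of $X_n+r$. With conditional probability at least $p_\circ^re^{-\nu r}$, the next $r$ steps all go to the right and the edge $\{X_n+r-1,X_n+r\}$ does not ring in the meantime. In that case $n+r$ is fresh.
\end{proof}

\begin{proof}[Proof of \eqref{e:linear}]
Suppose $\rho\ge\rho_c+\delta$, and let $2a=v(\rho_c+\delta)>0$. Sum Lemma~\ref{L:fresh1} over $T\le2M$, with $\rho'=\rho+\eps$. By \eqref{e:LLN}, the left side is $2M^2(v(\rho+\eps)-v(\rho))+o(M^2)$. The right side is at least
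\[
2(p_\bullet-p_\circ)\,\eps\,\Big(\sum_{n<M}\varphi_n(\rho+\eps)\Big)\Big(\sum_{n<M}\varphi_n(\rho)\Big).
\]
Lemma~\ref{L:fresh2} therefore gives $v(\rho+\eps)-v(\rho)\ge(p_\bullet-p_\circ)c(a)^2\eps$.

The case $\rho+\eps\le\rho_c-\delta$ follows by reflecting space and exchanging particles with holes. Indeed, $-X$ is the same model at density $1-\rho$, with $(1-p_\bullet,1-p_\circ)$ in place of $(p_\circ,p_\bullet)$. This completes the proof of Theorem~\ref{T:speed}.
\end{proof}

\end{document}
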